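\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\tTAG}{\theta_{\mathrm{TAG}}}
\newcommand{\tPD}{\theta_{\mathrm{PD}}}

\title{Parsing Mildly Context-Sensitive Grammars \\ with One Call to a Context-Free Parser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a linear context-free rewriting system (LCFRS) of fan-out $f$, a non-terminal covers up to $f$ separate pieces of a sentence. Binary systems of fan-out~$1$ are context-free grammars, and fan-out~$2$ includes tree-adjoining and inversion transduction grammars. Context-free languages can be recognized in time $n^\omega$ and tree-adjoining languages in time $n^{2\omega}$. For general binary systems, the known parsers need time $n^{\omega f+1}$ or more.

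The evidence that the first two bounds are optimal consists of separate reductions from $k$-Clique, by Abboud et al.~(FOCS'15) and by Bringmann and Wellnitz (CPM'17). These do not relate the parsing problems to each other, and they depend on the hardness of $k$-Clique.

We relate the problems directly. Recognition for any binary LCFRS of fan-out $f$ reduces to a single membership query, of length $n^{f+\varepsilon}$, to one fixed context-free language. Hence every improvement of Valiant's parser improves all of mildly context-sensitive parsing. We also give a direct parser running in time $n^{\omega f}$. Finally, we show that the exponent $\omega f$ is optimal for all $f$ if and only if matrix multiplication is the fastest way to simulate auxiliary pushdown automata. In that case $2\omega$ is optimal for tree-adjoining grammars.
\end{abstract}

\section{Introduction}

Linear context-free rewriting systems (LCFRS)~\cite{VWJ}, also studied as multiple context-free grammars~\cite{SMFK}, are the standard common framework for the mildly context-sensitive formalisms of computational linguistics; see Section~\ref{sec:prelim} for a definition. Their main parameter is the \emph{fan-out} $f$, the number of substrings that one non-terminal may cover. Parsers usually work with \emph{binary} systems, in which a rule has at most two children. Every system can be made binary by increasing its fan-out. Tree-adjoining grammars (TAGs) and the equivalent head, linear indexed and combinatory categorial grammars~\cite{VW} translate into binary systems of fan-out~$2$. So do the inversion transduction grammars used in machine translation~\cite{Wu}.

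The \emph{recognition} problem for a fixed grammar $\Gamma$ asks whether $\Gamma$ generates a given string $s$ of length $n$. Chart parsing takes time $O(n^{3f})$ on binary systems. Let $\omega$ be the exponent of matrix multiplication,\footnote{In the introduction we omit an arbitrarily small $\varepsilon>0$ from exponents that involve $\omega$.} for which the bound $\omega\le 9/4$ was recently obtained~\cite{Omega}. Rajasekaran and Yooseph~\cite{RY} recognize tree-adjoining languages in time $n^{2\omega}$. Nakanishi et al.~\cite{NTNS} and Cohen and Gildea~\cite{CG} extended the use of matrix multiplication to LCFRS, but on general binary systems their algorithms need time $n^{\omega f+1}$ or more. In particular, the best bound for inversion transduction grammars is $n^{2\omega+1}$~\cite{CG}.

Following earlier work of Satta~\cite{Satta}, Bringmann and Wellnitz~\cite{BW} reduced $6k$-Clique to recognition for one fixed TAG. This shows that $n^{2\omega}$ is optimal under the $k$-Clique hypothesis. Three questions remain. (1)~Is tree-adjoining parsing a separate algorithmic obstacle, or would progress on context-free parsing carry over to it? (2)~Is the additional factor $n$ for general systems necessary? (3)~Which assumption do the lower bounds actually need?

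The last question has become urgent. Refutations of the Exponential Time Hypothesis and of the APSP, 3SUM and Hyperclique hypotheses have recently appeared~\cite{ETH,AV,Fischer,ALPPW}. A manuscript announcing the same for the $k$-Clique hypothesis is cited in~\cite{JMN}. None of our theorems depends on the status of any of these hypotheses.

\paragraph*{Context-free grammars}
Valiant~\cite{Valiant} recognizes context-free languages in time $n^\omega$. Lee~\cite{Lee} reduced matrix multiplication to parsing with large grammars, and Abboud et al.~\cite{ABV} reduced $k$-Clique to recognition for a fixed grammar. Greibach~\cite{Greibach} constructed a \emph{hardest} context-free language $L_0$: for every context-free language $L$ there is a homomorphism $h$ such that a non-empty string $s$ is in $L$ if and only if $h(s)\in L_0$.

The languages of LCFRS belong to LOGCFL~\cite{Engelfriet}, so they reduce to $L_0$ with some polynomial increase in length. To transfer running times tightly, however, the new length must be essentially $n^f$. We are not aware of such a reduction in the literature, even for TAGs. The parsers of~\cite{RY,NTNS,CG} call matrix multiplication and would not profit from a faster context-free parser.

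\paragraph*{Our contribution}
Our main result answers question~(1).

\begin{thm}\label{thm:main}
Let $\Gamma$ be a binary LCFRS of fan-out $f$ and let $\varepsilon>0$. Given a string $s$ of length $n$, one can compute in time $O(n^{f+\varepsilon})$ a string $s'$ such that $s\in L(\Gamma)$ if and only if $s'\in L_0$. The reduction is deterministic and does not use matrix multiplication.
\end{thm}

Thus an $O(n^c)$ recognizer for context-free languages, whatever its method, yields an $O(n^{2c+\varepsilon})$ recognizer for TAGs and an $O(n^{fc+\varepsilon})$ recognizer for fan-out $f$. Conversely, every lower bound for these formalisms becomes a lower bound for one context-free language. Combining Theorem~\ref{thm:main} with Valiant's parser answers question~(2). For this consequence we also have a short direct proof.

\begin{thm}\label{thm:algo}
If Boolean $N\times N$ matrices can be multiplied in time $O(N^\mu)$, where $\mu>2$, then every binary LCFRS of fan-out $f$ has a recognizer running in time $O(n^{\mu f})$.
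\end{thm}

For inversion transduction grammars this lowers the exponent from $2\omega+1\le 5.5$ to $2\omega\le 4.5$.

To answer question~(3), we replace $k$-Clique by a machine model. An \emph{auxiliary pushdown automaton}~\cite{Cook,Sudborough} is a nondeterministic Turing machine with a read-only input, a bounded work tape and an unbounded stack. We measure its space $S$ in bits, as the number of work cells times the binary logarithm of the size of the tape alphabet. In the \emph{acceptance problem} for a fixed machine, we are given an input, a number of work cells and a number of steps $t$, where $t$ is at least the input length and at least the number of cells. We ask whether the machine accepts within these bounds.

\begin{thm}\label{thm:pda}
For every auxiliary pushdown automaton and every $f\ge1$ there is a binary LCFRS of fan-out $f$ such that the acceptance problem reduces to recognizing one string of length $O(t^4 2^{S/f})$. The reduction takes time near-linear in this bound, and for $f=2$ the grammar can be a TAG. Conversely, the language of every binary LCFRS of fan-out $f$ is accepted by an auxiliary pushdown automaton with $S\le (f+2)\log_2 n+O(1)$ and $t=O(n^3)$.
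\end{thm}

Let $\theta_f$ be the infimum of all $c$ such that every binary LCFRS of fan-out at most $f$ has an $O(n^c)$ recognizer, and define $\tTAG$ likewise for TAGs. Let $\tPD$ be the infimum of all $c$ for which there is a $d$ such that the acceptance problem of every auxiliary pushdown automaton can be solved in time $O(2^{cS}t^d)$.

\begin{cor}\label{cor}
For all $f\ge1$,
\[
 \tPD\le \frac{\theta_f}{f}\le\theta_1\le\omega,\qquad
 \tPD\le\frac{\tTAG}{2}\le\frac{\theta_2}{2},\qquad\text{and}\qquad
 \lim_{f\to\infty}\frac{\theta_f}{f}=\tPD .
\]
In particular, $\theta_f=\omega f$ holds for all $f$ if and only if $\tPD=\omega$, and then $\tTAG=2\omega$.
\end{cor}

So $\tPD=\omega$ is the weakest assumption that makes all of these parsers optimal. It follows from the $k$-Clique hypothesis, but a fast clique algorithm alone is not known to refute it. Moreover, $\tPD<2$ would imply new formula lower bounds (Section~\ref{sec:pda}). We do not prove $\tPD=\omega$. We also leave open whether Theorem~\ref{thm:main} has a converse, that is, whether $\tTAG=2\theta_1$.

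\paragraph*{Techniques}
A chart item of fan-out $f$ consists of $2f$ positions in $s$. A context-free item consists of two positions in $s'$. So for $|s'|\approx n^f$ there is just enough room to represent one by the other. The difficulty is that context-free items must be \emph{nested} along a derivation. Adding a time stamp to each position would enforce this, but would lengthen $s'$ by a factor $n$.

We make the time stamps carry information. We write positions in a large constant base and keep one clock for each digit. At almost all digits, either the item leaves room for clocks, or we use as clocks two independent linear forms in the item's own digits. These forms change monotonically along the derivation (Section~\ref{sec:timing}). With the clocks in place, a rule application must share about $2f-2$ digits among three items, through three positions that have room for only $f-1$ digits each. We achieve this with Behrend's progression-free sets~\cite{Behrend}, used as in the work of Ruzsa and Szemer\'edi~\cite{RS} and of Coppersmith and Winograd~\cite{CW}.

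The remaining ingredients adapt familiar ideas. The schedule behind Theorem~\ref{thm:algo} is that of on-line multiplication~\cite{FS}. Comparing vertex names by reversal is standard in hardness proofs for context-free languages~\cite{Sudborough}. Distributing a work tape over several automata goes back to Kozen~\cite{Kozen}; see~\cite{BCM} for the fine-grained complexity of the related intersection problem with a stack.

\section{Preliminaries on rewriting systems}\label{sec:prelim}

In an LCFRS, each non-terminal $A$ has a fan-out $\varphi(A)\ge1$ and generates $\varphi(A)$-tuples of strings. A rule has the form
\[
 A(\alpha_1,\dots,\alpha_{\varphi(A)})\leftarrow B_1(\vec x_1),\dots,B_r(\vec x_r).
\]
Here $\vec x_j$ lists $\varphi(B_j)$ variables, and the $\alpha_i$ are strings of terminals and variables in which every variable occurs exactly once in total. Substituting tuples generated by the \emph{children} $B_j$ yields a tuple generated by the \emph{head} $A$. The language $L(\Gamma)$ is generated by a start symbol $A_0$ of fan-out $1$. The fan-out of $\Gamma$ is the maximum of $\varphi$, and $\Gamma$ is \emph{binary} if $r\le2$ in all rules.

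By a TAG we mean a tree-adjoining grammar with adjunction constraints. TAGs generate the same languages as linear indexed grammars and as head grammars, which are binary LCFRS of fan-out $2$~\cite{VW,SMFK}. Grammars are fixed throughout, inputs are non-empty, and algorithms run on a word RAM. We use the following variant of the normal form in~\cite{SMFK}.

\begin{lemma}\label{lem:nf}
Without increasing the fan-out or changing the non-empty strings generated, a binary LCFRS can be transformed so that every rule is
\begin{itemize}
\item a \emph{terminal rule} $A(a)$, for a single terminal $a$, or
\item a \emph{binary rule}, which has two children and no terminals, and in which each $\alpha_i$ is non-empty and alternates between variables of the two children.
\end{itemize}
\end{lemma}
\begin{proof}
First, split each non-terminal according to which of its components are empty. Delete these components, and delete children that have no components left.

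Second, introduce terminal rules $T_a(a)$. A terminal $a$ next to a variable of a child $B$ can be absorbed into $B$ by a new rule with children $B$ and $T_a$. After this is done repeatedly, terminals occur only in components without variables. Build the other components first (or start from some $T_a$ if there are none), and add the remaining terminals one at a time by rules with a child $T_a$.

Third, call a map that permutes and concatenates components a \emph{regrouping}. There are finitely many regroupings, and every remaining rule with one child is one. For each $A$ and each regrouping $g$, introduce a non-terminal $A_g$ for the images under $g$ of the tuples of $A$. Its rules arise by composing $g$, a chain of rules with one child, and a rule with zero or two children. In such a rule, merge each maximal run of variables of the same child by passing to a regrouping of that child.
\end{proof}

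We assume this form, and we include each binary rule with both orders of its children. A component $\alpha_i$ with $k$ variables has $k+1$ boundaries, which we call the \emph{points} of the rule. Each point is an endpoint for exactly two of the rule's three non-terminals. Let $X_0$ be the set of points shared by the head and the first child, $X_1$ those shared by the two children, and $X_2$ those shared by the head and the second child. Any two of these sets have total size at most $2f$.

An \emph{item} $(A;l_1,r_1,\dots,l_{\varphi(A)},r_{\varphi(A)})$ consists of a non-terminal and integer \emph{endpoints}. It is \emph{valid} if $A$ generates the tuple of substrings of $s$ that lie between positions $l_i$ and $r_i$. Its \emph{spans} are the open intervals $(l_i,r_i)$, and its \emph{length} is $\sum_i(r_i-l_i)$. An \emph{instance} of a binary rule assigns integers to its points and thereby defines three items. If the two child items are valid, so is the head item.

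We have $s\in L(\Gamma)$ if and only if $s$ has a \emph{derivation}. This is a binary tree of valid items with root $(A_0;0,n)$, whose leaves come from terminal rules and whose inner nodes form instances with their children. The spans of each node are disjoint, and the spans of its children partition them, up to endpoints. We always order the children so that the first is no longer than the second.

\section{Parsing in batches}

The following proof is independent of the rest of the paper.

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We keep a table of all $O(n^{2f})$ items and mark only valid ones, starting with those given by terminal rules. Let $d$ be a power of two and $\ell$ a multiple of $d$. The \emph{batch} $(\ell,d)$ consists of the instances whose first child has length in $[d,2d)$ and whose second child has length in $(\ell-d,\ell]$. In round $\ell=1,\dots,n$ we process all batches $(\ell,d)$. This means that we mark the head of every instance in the batch whose children are marked.

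Consider an inner node of a derivation of $s$, with children of lengths $\ell_1\le\ell_2$. Its instance lies in a batch $(\ell,d)$ with $\ell_1\le\ell_2\le\ell<\ell_2+d\le\ell_1+\ell_2$. By induction on the length, every node of length at most $\ell$ is therefore marked before round $\ell$. In particular, the root is marked in the end.

To process the batches, fix $d$ and a rule with head $A$, first child $C$ and second child $B$. Cut the positions into blocks of size $d$. A \emph{box} assigns a block to each of the $\varphi(A)+\varphi(B)+\varphi(C)$ points. We need only those boxes in which every span of $C$ ends $0$, $1$ or $2$ blocks after it begins. Their number is
\[
 O\big((n/d)^{\varphi(A)+\varphi(B)}\big)=O\big((n/d)^{2f}\big).
\]
A box determines the length of $B$ up to an error of $fd$, so it is needed for only $O(1)$ batches. We list these boxes in advance and distribute them to the batches.

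All instances in a box are handled by one Boolean matrix product with dimensions $d^{|X_0|}$, $d^{|X_1|}$ and $d^{|X_2|}$. It does no harm that this includes instances outside the batch. Let $k=\min_i|X_i|\le f$. Splitting the product into square products of side $d^k$ gives time $O(d^{2f-2k+\mu k})=O(d^{\mu f})$. Since $\mu>2$, the sum of $(n/d)^{2f}d^{\mu f}$ over all powers of two $d\le n$ is $O(n^{\mu f})$.
\end{proof}

\section{Encoding graphs in a string}

Our two reductions both produce acyclic graphs, which the next lemma turns into a string.

\begin{lemma}\label{lem:string}
For every context-free grammar $\Gamma'$ and every $f\ge1$ there is a binary LCFRS $\Gamma''$ of fan-out $f$ with the following property. Suppose we are given $f$ acyclic directed graphs with $m$ edges in total, each with a source, a sink, and edges labeled by terminals of $\Gamma'$. In time $\tilde O(m)$ we can build a string of length $O(m\log m)$ that is in $L(\Gamma'')$ if and only if some non-empty word of $L(\Gamma')$ labels a source--sink path in all $f$ graphs. For $f=1$, $\Gamma''$ is context-free. For $f=2$, it can be replaced by a TAG.
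\end{lemma}
\begin{proof}
Let $0,1,\langle,\rangle,\#$ be new terminals, and give each vertex $v$ a binary name $\overline v$. Encode a graph $D$ as
\[
 \mathrm{str}(D):=\overline{\mathit{source}}\,\rangle\ \circ\ \underset{(u,a,v)}{\bigcirc}\ \langle\,\overline u^{R}\,a\,\overline v\,\rangle\ \circ\ \langle\,\overline{\mathit{sink}}^{R},
\]
where the edges $(u,a,v)$ appear in topological order of their tails $u$. Let $J$ be the context-free language of all strings $x\,\rangle\,y\,\langle\,x^R$, where $x$ is binary and $y$ does not contain $\#$.

Then $a_1\cdots a_k$ labels a source--sink path if and only if $\mathrm{str}(D)\in Ja_1J\cdots a_kJ$. Indeed, the edges of a path appear in the string in their order on the path. Conversely, each factor from $J$ checks that one selected edge ends where the next one begins, or makes the corresponding check for the source or the sink.

We output $\mathrm{str}(D_1)\#\cdots\#\mathrm{str}(D_f)$. To obtain $\Gamma''$, put $\Gamma'$ in Chomsky normal form and give its non-terminals fan-out $f$. Let $J_f$ generate all $f$-tuples over $J$, which is possible with binary rules. Replace $X\to YZ$ and $X\to a$ by
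\[
 X(x_1y_1,\dots,x_fy_f)\leftarrow Y(\vec x),Z(\vec y)
 \qquad\text{and}\qquad
 X(ax_1,\dots,ax_f)\leftarrow J_f(\vec x).
\]
Finally add $A_0(x_1y_1\#\cdots\#x_fy_f)\leftarrow J_f(\vec x),X_0'(\vec y)$, where $X_0'$ is the start symbol of $\Gamma'$.

For a TAG, output $\mathrm{str}(D_1)\#\mathrm{str}(D_2)^R$ instead. Take a pushdown automaton for the non-empty words of $L(\Gamma')$. A linear indexed grammar can keep its state and stack on the spine of a derivation. It first emits $J$ to the left and $J^R$ to the right. Whenever the automaton reads $a$, it emits $aJ$ to the left and $J^Ra$ to the right. On acceptance it ends the spine with $\#$. This grammar is equivalent to a TAG~\cite{VW}.
\end{proof}

\section{Parsing digit by digit}\label{sec:digits}

We now prove Theorem~\ref{thm:main}. The case $f=1$ is Greibach's theorem, so let $f\ge2$. We first simulate $\Gamma$ by a context-free grammar on the paths of a graph $H$ that has cycles. Then we schedule every derivation in such a way that $H$ can be made acyclic at polylogarithmic cost.

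Let $b>2f$ be a large constant, depending on $\Gamma$ and $\varepsilon$, and set
\[
 K:=100f,\qquad R:=10f^2Kb.
\]
In this section all positions are multiplied by $b$, so the $k$-th letter of $s$ occupies the interval $(b(k-1),bk)$. Let $L$ be minimal with $bn<b^L$. We write positions with $L$ digits in base $b$ and number the digits by \emph{levels} $1,\dots,L$, starting from the most significant. The \emph{slice} of an item at level $i$ consists of its non-terminal and the $i$-th digits of its endpoints. An item is determined by its slices.

\subsection{Basic layouts}

We store a slice in two \emph{symbols}, and one level of a rule instance in three. A symbol consists of a \emph{layout}, a \emph{clock} in $\{0,\dots,R-1\}$ and a \emph{payload}.

A layout for a binary rule has three partial \emph{decoders} $\dec_{01},\dec_{12},\dec_{02}$. They map pairs of symbols of this layout to slices of the first child, the second child and the head, respectively. A \emph{digit vector} $y$ assigns a digit to each point of the rule. A triple $(\sigma_0,\sigma_1,\sigma_2)$ of symbols \emph{encodes} $y$ if $\dec_{01}(\sigma_0,\sigma_1)$, $\dec_{12}(\sigma_1,\sigma_2)$ and $\dec_{02}(\sigma_0,\sigma_2)$ are the three slices given by $y$. The layout is \emph{sound} if every triple on which all three decoders are defined encodes some digit vector. Each binary rule gets the following layouts.

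\paragraph*{Storing digits directly}
In the \emph{direct layout} all clocks are $0$, and $\sigma_k$ stores the digits of the points in $X_k$. Suppose $|X_k|=f+g$ with $g>0$. Then the other two sets have size at most $f-g$, and we move $g$ digits from $\sigma_k$ to both of the other symbols. The decoder that sees both copies is defined only if they agree. This layout is sound, encodes every digit vector, and has $O(b^f)$ symbols.

\paragraph*{Storing everything}
In the \emph{full layout} each payload is an entire digit vector, and the clocks are arbitrary. A decoder is defined if its two payloads agree. This layout is sound and encodes every digit vector with any three clocks. It has too many symbols to be used at more than a constant number of levels. We call its symbols \emph{full} and all other symbols \emph{ordinary}.

\paragraph*{Sharing a message}
Let $M:=b^{f-1}$. By Behrend's theorem~\cite{Behrend}, there is a set $B$ of $M$ positive integers, each at most $M2^{O(\sqrt{\log M})}$, in which $q+q'=2q''$ implies $q=q'=q''$. A \emph{message} $z$ is a list of $2f-2$ digits. We identify it with a pair $(p,q)\in\{1,\dots,M\}\times B$ and represent it by the three payloads
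\[
 p,\qquad p+q,\qquad p+2q.
\]
Any two of them, at known places in the triple, determine the message. Conversely, suppose that each of the three pairs in a triple $(p_0,p_1,p_2)$ is consistent with some message. Then $p_1-p_0=q$, $p_2-p_1=q'$ and $p_2-p_0=2q''$ for some $q,q',q''\in B$. Hence $q=q'=q''$, and the three messages coincide.

A \emph{shared layout} is given by a function $y(\tau,\tau',z)$ that assigns a rational number to each point. We require that its values at the points of the first child do not depend on $\tau'$. Let $\tau_k$ be the clock of $\sigma_k$. Each decoder recovers $z$ from its two payloads and proceeds as follows.
\begin{itemize}
\item $\dec_{02}$ restricts $y(\tau_0,\tau_2,z)$ to the head.
\item $\dec_{12}$ restricts $y(\tau_1,\tau_2,z)$ to the second child.
\item $\dec_{01}$ requires $\tau_0=\tau_1$ and restricts $y(\tau_0,\cdot,z)$ to the first child.
\end{itemize}
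A decoder is undefined if no message is consistent with its payloads, or if its result does not consist of digits. If all three are defined, they restrict the same vector, so the layout is sound. We use two families of shared layouts.

A \emph{short layout} is specified by an offset in $\{0,\dots,2f\}$ for each point. The message contains the digits of the head's at most $f\le 2f-2$ left endpoints. The digit of a point is the digit of the left endpoint of its component $\alpha_i$, plus its offset, modulo $b$.

A \emph{long layout} is specified by a number $m\le2f$, a map $\iota$ from the points to $\{1,\dots,m\}$, numbers $\eta_r^-,\eta_r^+\in\{0,2\}$ for $1\le r\le m$, and a set $I\subseteq\{1,\dots,m\}$ of size $\max\{0,m-2f+2\}$. We require that $\eta_r^-\ne\eta_r^+$ for $r\in I$. If $|I|=2$, we also require that $\iota$ maps no point of the first child into $I$. Consider the following equations in $x_1,\dots,x_m$:
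\begin{equation}\label{eq:clock}
 \tau=K\sum_{r}w_r,\qquad \tau'=R-1-K\sum_r r\,w_r,\qquad
 \text{where } w_r=\eta_r^-x_r+1+\eta_r^+(b-1-x_r).
\end{equation}
The message contains $x_r$ for all $r\notin I$. If $|I|=1$, we compute the missing value from the first equation. If $I=\{r,r'\}$, we compute both missing values from the two equations. This is possible because their coefficient vectors are non-zero multiples of $(1,-r)$ and $(1,-r')$. Finally, $y(\tau,\tau',z)$ assigns $x_{\iota(\xi)}$ to the point $\xi$. In each case the values for the first child do not depend on $\tau'$.

\paragraph*{Leaves and the root}
A terminal rule with head $A$ has one layout. Its clocks are arbitrary, and its payloads are pairs $(x,\delta)$ of a digit $x$ and $\delta\in\{0,1\}$. Its decoder maps two equal symbols to the slice $(A;x,(x+\delta)\bmod b)$. There is also a \emph{top layout}, with clock $0$ and one digit as payload. Its decoder maps payloads $x,x'$ to the slice $(A_0;x,x')$.

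The number of layouts does not depend on $b$. Since $R=O(b)$ and $f\ge2$, the number of ordinary symbols is $O(b^f+R\cdot M2^{O(\sqrt{\log M})}+Rb)=b^{f+o(1)}$ as $b\to\infty$. We fix $b$ so that it is at most $b^{f+\varepsilon/2}$. From now on, the set of all symbols has constant size.

\subsection{Simulating the grammar}

Let $W$ be the set of words of $L$ symbols in which at most $4f$ symbols are full. Then
\begin{equation}\label{eq:size}
 |W|=O(n^{f+\varepsilon/2}\log^{4f}n).
\end{equation}
A \emph{role} is the head of a rule, the first or second child of a binary rule, or the top. For a role $\kappa$, let $\dec_\kappa(\sigma,\pi)$ be the value of the corresponding decoder. It is undefined unless $\sigma$ and $\pi$ have the same layout and this layout belongs to the rule of $\kappa$ (or is the top layout, if $\kappa$ is the top). We write $\dec_\rho$ for the head role of a rule $\rho$. For words $u,u'$, let $\dec_\kappa(u,u')$ be the item with slices $\dec_\kappa(u_i,u'_i)$, provided that all of these are defined.

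The graph $H$ has vertices $(u,i)$ for $u\in W$ and $0\le i\le L$, and the following edges.
\begin{itemize}
\item Suppose that $u'\in W$ arises from $u\in W$ by replacing the $i$-th symbol $\sigma$ by $\sigma'$, where $\sigma'=\sigma$ is allowed. Then there is an edge $(u,i-1)\to(u',i)$ labeled $\mathsf{open}(\sigma,\sigma')$ and an edge $(u',i)\to(u,i-1)$ labeled $\mathsf{close}(\sigma,\sigma')$.
\item There are edges $(u,L)\to(u,0)$ labeled $[$ and $(u,0)\to(u,L)$ labeled $]$.
\item For a terminal rule $\rho$ of the form $A(a)$, there is a loop labeled $\rho$ at $(u,0)$ if $\dec_\rho(u,u)=(A;b(k-1),bk)$ for some $k$ with $s_k=a$.
\end{itemize}
The source is $(u_{\rm in},0)$ and the sink is $(u_{\rm out},0)$, where $u_{\rm in}$ and $u_{\rm out}$ spell the numbers $0$ and $bn$ in the top layout.

The context-free grammar $\Gamma'$ has non-terminals $P_\rho$ and $Y_{\kappa,\rho}$, for all rules $\rho$ and all roles $\kappa$ that are not heads. Its start symbol produces any $Y_{{\rm top},\rho}$. Its other productions are
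\begin{align*}
 P_\rho&\to\rho &&\text{for terminal rules $\rho$,}\\
 P_\rho&\to Y_{\kappa_1,\rho'}\,Y_{\kappa_2,\rho''} &&\text{for binary $\rho$ with child roles $\kappa_1,\kappa_2$, and all $\rho',\rho''$,}\\
 Y_{\kappa,\rho}&\to\mathsf{open}(\sigma,\sigma')\,Y_{\kappa,\rho}\,\mathsf{close}(\pi,\pi') &&\text{if $\dec_\kappa(\sigma,\pi)$ and $\dec_\rho(\sigma',\pi')$ are defined and equal,}\\
 Y_{\kappa,\rho}&\to[\,P_\rho\,].
\end{align*}
Thus $Y_{\kappa,\rho}$ converts the representation of an item as a child into its representation as a head, one level at a time. Note that $\Gamma'$ does not depend on $s$.

\begin{lemma}\label{lem:sound}
If some source--sink path in $H$ has its label in $L(\Gamma')$, then $s\in L(\Gamma)$.
\end{lemma}
\begin{proof}
We prove two statements together, by induction on derivations in $\Gamma'$.
\begin{itemize}
\item[(i)] If $P_\rho$ derives the label of a path from $(u,0)$ to $(v,0)$ and $\dec_\rho(u,v)$ is defined, then this item is valid.
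\item[(ii)] If $Y_{\kappa,\rho}$ derives the label of a path starting at $(u,0)$, then the path ends at some $(v,0)$, and $\dec_\kappa(u,v)$ is defined and valid.
\end{itemize}
In (ii), the edge labeled $[$ can be taken only after exactly $L$ opening edges. So the part derived from $P_\rho$ leads from some $(u',0)$ to some $(v',0)$, and it is followed by $]$ and $L$ closing edges. The $i$-th opening edge and its matching closing edge both rewrite the $i$-th symbol. Hence $\dec_\kappa(u_i,v_i)=\dec_\rho(u'_i,v'_i)$ for all $i$, and (i) applies.

For terminal rules, (i) holds by the definition of the loops. For a binary rule, (ii) shows that the path splits at some vertex $(u'',0)$ and that both child items are defined and valid. At each level $i$, all three decoders are defined on $(u_i,u''_i,v_i)$. So these symbols have a common layout and encode a digit vector. The three items therefore form an instance of $\rho$, and the head is valid.

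Applying (ii) to the top role shows that $(A_0;0,bn)$ is valid.
\end{proof}

\subsection{Timing a derivation}\label{sec:timing}

Fix a derivation of $s$. For a node $v$, let $\supp(v)$ be the union of its open spans and let $|v|$ be its length. For an inner node, let $v^-$ and $v^+$ be its first and second child. Thus $|v^-|\le|v^+|$ and $|v|=|v^-|+|v^+|$.

\paragraph*{Measuring progress}
For $0\le i\le L$ let $d_i:=b^{L-i}$. The \emph{cells} of level $i$ are the intervals $[qd_i-\frac12,(q+1)d_i-\frac12]$ for $0\le q<b^i$. Each cell of level $i-1$ consists of $b$ cells of level $i$. The index of a cell among these, counted from $0$, is the $i$-th digit of every integer in it.

The \emph{status} of a cell for $v$ is $0$ if the cell is contained in $\supp(v)$, and $2$ if it is disjoint from $\supp(v)$. Otherwise the status is $1$ and the cell is \emph{mixed}. A cell is mixed exactly if it contains an endpoint of $v$, so each level has at most $2f$ mixed cells. No status decreases when we pass from a node to a child.

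Let $\Psi_i(v)$ be the sum of $2-\text{status}$ over the cells of level $i$. For inner nodes let $\Delta_i(v):=\Psi_i(v)-\Psi_i(v^+)\ge0$. This number is $0$ exactly if $v$ and $v^+$ have the same statuses at level $i$. Each mixed cell contributes an error of at most $1$ to the first of the following bounds, and the first implies the second:
\begin{equation}\label{eq:psi}
 \Big|\Psi_i(v)-\frac{2|v|}{d_i}\Big|\le2f,\qquad\qquad |v^-|\le\Big(\frac{\Delta_i(v)}{2}+2f\Big)d_i .
\end{equation}

Call $v$ \emph{large at level $i$} if $|v|>2fd_i$. No node is large at level $0$, and every node is large at level $L$. Leaves are large only at level $L$. The \emph{level} $j(v)$ of an inner node is the least $i$ such that $v$ is large at level $i$ and $\Delta_i(v)>0$. By~\eqref{eq:psi}, the choice $i=L$ satisfies both conditions. Leaves have level $L$. We use two facts, the second of which follows from~\eqref{eq:psi}.
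\begin{itemize}
\item[(F1)] If $v$ is not large at level $i$, then all nodes in its subtree have level greater than $i$.
\item[(F2)] If $v$ is an inner node with $j(v)>i$, then $v^-$ is not large at level $i$.
\end{itemize}

\begin{lemma}\label{lem:count}
The subtree of $v$ contains at most $7|v|/d_i$ nodes of level $i$.
\end{lemma}
\begin{proof}
For $i=L$, the whole subtree has fewer than $2|v|/b$ nodes. Let $i<L$. By (F1) we may assume that $v$ is large at level $i$, and we need to count only nodes that are large at this level. They are inner nodes of the derivation, and they form a tree with $k\le|v|/(2fd_i)$ leaves.

Exactly $k-1$ of these nodes have two large children. The others have a first child that is not large, and they form at most $2k-1$ paths $v_1,\dots,v_h$ with $v_{t+1}=v_t^+$. By~\eqref{eq:psi}, the number of nodes of level $i$ on such a path is at most
\[
 \sum_t\Delta_i(v_t)=\Psi_i(v_1)-\Psi_i(v_h^+)\le \frac{2}{d_i}\sum_t|v_t^-|+4f.
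\]
The nodes $v_t^-$, taken over all paths, have disjoint supports. So the total is at most $k+2|v|/d_i+8fk\le7|v|/d_i$.
\end{proof}

\paragraph*{Setting the clocks}
The \emph{tour} of a leaf consists of one \emph{event}. The tour of an inner node $v$ is
\[
 e_0(v),\quad \text{tour of }v^-,\quad e_1(v),\quad \text{tour of }v^+,\quad e_2(v).
\]
The level $j(e)$ of an event is the level of its node. By Lemma~\ref{lem:count}, the tour of $v$ contains at most $21|v|/d_i$ events of level $i$.

For a node $v$ and a level $i\ge1$, let $Q_1,\dots,Q_m$ be the mixed cells of $v$ at level $i-1$, from left to right. Let $w_r(v)$ be the sum of the statuses of the $b$ level-$i$ cells in $Q_r$, and put
\[
 F_i(v):=\sum_r w_r(v)\le4fb,\qquad\qquad G_i(v):=\sum_r r\,w_r(v)\le6f^2b.
\]

\begin{lemma}\label{lem:clocks}
One can choose numbers $\tau_i(e)\in\{0,\dots,R-1\}$ for all events $e$ and all $1\le i\le j(e)$, with $\tau_1(e)\ge1$, such that the following holds.
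\begin{itemize}
\item[(a)] If $e'$ directly follows $e$ in the tour of the root and both have level at least $i$, then $\tau_i(e)\le\tau_i(e')$. The inequality is strict if one of them has level $i$.
\item[(b)] If $v$ is an inner node with $j(v)>i$, then $\tau_i(e_0(v))=\tau_i(e_1(v))$.
\item[(c)] If in addition $v$ is large at level $i-1$, then $\tau_i(e_0(v))=KF_i(v)$ and $\tau_i(e_2(v))=R-1-KG_i(v)$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $i$. A \emph{period} is a maximal run of consecutive events of level at least $i$. We treat each period separately. To \emph{count from $c$} on a run means to start with the value $c$ and to add $1$ between two consecutive events whenever one of them has level $i$. If the run has $N$ events of level $i$, this uses values at most $c+2N$.

Call a node \emph{wide} if it is large at level $i-1$. Ancestors of wide nodes are wide. If a node is not wide, then its tour has only events of level at least $i$ by (F1), and at most $42fb$ of them have level $i$.

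A \emph{chain} is a maximal sequence $v_1,\dots,v_h$ of wide nodes of level at least $i$ with $v_{t+1}=v_t^+$. Put $v_{h+1}:=v_h^+$. By (F2), no $v_t^-$ with $t\le h$ is wide. By (F2) and maximality, the parent of $v_1$, if there is one, has level less than $i$. The tour of $v_1$ has three parts:
\begin{itemize}
\item the \emph{descent}, consisting of the blocks $e_0(v_t)$, tour of $v_t^-$, $e_1(v_t)$, for $t=1,\dots,h$;
\item the tour of $v_{h+1}$;
\item the \emph{ascent} $e_2(v_h),\dots,e_2(v_1)$.
\end{itemize}
If $v_{h+1}$ is wide, it has level less than $i$, so the descent and the ascent are two periods. Otherwise the three parts form one period. Every period that does not arise from a chain in this way is the tour of a node that is not wide. On such a period we count from $1$. This includes the only period for $i=1$.

Now consider a chain. For $t\le h$ we have $\Delta_{i-1}(v_t)=0$, since $v_t$ is wide and $j(v_t)\ge i$. So $v_1,\dots,v_{h+1}$ have the same statuses at level $i-1$, and statuses at level $i$ change only inside $Q_1,\dots,Q_m$. Hence
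\[
 F_i(v_{t+1})-F_i(v_t)=\Delta_i(v_t),\qquad G_i(v_{t+1})-G_i(v_t)\ge\Delta_i(v_t).
\]
Moreover, $j(v_t)=i$ if and only if $\Delta_i(v_t)>0$. We distinguish these two cases.

If $j(v_t)>i$, then $F_i$ and $G_i$ agree on $v_t$ and $v_{t+1}$. The block of $v_t$ has no event of level $i$, by (F1) and (F2). We give all its events the value $KF_i(v_t)$, and we give $e_2(v_t)$ the value $R-1-KG_i(v_t)$.

If $j(v_t)=i$, we count from $KF_i(v_t)+1$ on the block of $v_t$. Write $\Delta:=\Delta_i(v_t)\ge1$. By~\eqref{eq:psi}, the block has $N\le2+21(\Delta/2+2f)$ events of level $i$. Since $1+2N\le21\Delta+84f+5<K\Delta$, all values lie strictly between $KF_i(v_t)$ and $KF_i(v_{t+1})$. We give $e_2(v_t)$ the value $R-2-KG_i(v_t)$. It lies strictly between $R-1-KG_i(v_{t+1})$ and $R-1-KG_i(v_t)$.

This proves (a) within the descent and within the ascent. The descent uses values at most $4fbK$, and the ascent uses values at least $R-2-6f^2bK\ge8fbK-2$. If $v_{h+1}$ is not wide, we count from $4fbK+1$ on its tour. This needs at most $84fb$ increments, so these values lie strictly between those of the descent and those of the ascent.

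Statement (c) holds by construction, and so does (b) for wide nodes. The tour of any other node $v$ lies in a run on which we counted or used a constant value. If $j(v)>i$, there is no event of level $i$ from $e_0(v)$ to $e_1(v)$, by (F1) and (F2). So (b) holds for $v$ as well.
\end{proof}

\paragraph*{Choosing the words}
We next show that the layouts can hold a derivation together with its clocks.

\begin{lemma}\label{lem:words}
Each event $e$ can be given a word $u(e)$ with at most $2f$ full symbols such that the following holds.
\begin{itemize}
\item For $i<j(e)$, the $i$-th symbol of $u(e)$ has clock $\tau_i(e)$.
\item For an inner node $v$ and each $i$, the $i$-th symbols of $u(e_0(v))$, $u(e_1(v))$, $u(e_2(v))$ encode the $i$-th digits of the rule instance at $v$.
\item For a leaf with event $e$ and rule $\rho$, the item $\dec_\rho(u(e),u(e))$ is that of the leaf.
\end{itemize}
\end{lemma}
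\begin{proof}
The two endpoints of a leaf differ by $b$. At every level their digits differ by $0$ or $1$ modulo $b$, so the layout of its terminal rule works. Let $v$ be an inner node. At levels $i\ge j(v)$ we use the direct layout. For $i<j(v)$, the first two clocks agree by Lemma~\ref{lem:clocks}(b), and there are three cases.

\emph{Case 1: $v$ is not large at level $i$.} Each point lies at most $2fd_i$ to the right of the left endpoint of its component. So a short layout encodes the digit vector, with the required clocks.

\emph{Case 2: $i$ is the first level at which $v$ is large, or $v$ is large at level $i-1$ and has more mixed cells at level $i$ than at level $i-1$.} We use the full layout. The number of mixed cells is non-decreasing in the level and lies between $1$ and $2f$. So this case occurs at most $2f$ times.

\emph{Case 3: $v$ is large at level $i-1$, and each of $Q_1,\dots,Q_m$ contains exactly one mixed cell of level $i$.} Let $x_r$ be the index of this cell in $Q_r$. As $j(v)>i$, the nodes $v$ and $v^+$ have the same statuses at level $i$. Every point $\xi$ is an endpoint of $v$ or of $v^+$. So it lies in the mixed level-$i$ cell of some $Q_r$, and its digit is $x_r$. Put $\iota(\xi):=r$.

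Let $\eta_r^-$ be $0$ if the left end of $Q_r$ lies in $\supp(v)$, and $2$ otherwise. Define $\eta_r^+$ likewise for the right end. Then $w_r(v)=\eta_r^-x_r+1+\eta_r^+(b-1-x_r)$, so by Lemma~\ref{lem:clocks}(c) the required clocks satisfy~\eqref{eq:clock}. Counting endpoints with multiplicity, we have $\eta_r^-\ne\eta_r^+$ whenever $Q_r$ contains exactly one endpoint of $v$. To obtain a long layout, it remains to choose $I$.

If $m\le2f-2$, take $I=\emptyset$. If $m=2f-1$, then $2m>2f$, so some $Q_r$ contains exactly one endpoint of $v$. Take $I=\{r\}$.

If $m=2f$, then every mixed cell of level $i$ contains exactly one endpoint of $v$ and exactly one of $v^+$. We claim that $\supp(v^-)$ contains no end $p$ of a level-$i$ cell $Q$. Otherwise $p\in\supp(v)\setminus\supp(v^+)$, so the common status of $Q$ for $v$ and $v^+$ is $1$. Then exactly one end of $Q$ lies in $\supp(v)$, namely $p$. Also, exactly one end of $Q$ lies in $\supp(v^+)\subseteq\supp(v)$. This end must be $p$ too, a contradiction.

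By the claim, both endpoints of each span of $v^-$ lie in the same cell. So $\iota$ maps the points of the first child to at most $f$ indices. At least $f\ge2$ indices remain, and we take two of them for $I$.
\end{proof}

\subsection{Removing cycles}

Write the numbers $T\in\{0,\dots,R^L-1\}$ with $L$ digits in base $R$. Call $T\in\{0,\dots,R^L\}$ \emph{compatible} with a word $u$ if, for every $i$ such that $R^{L-i}$ does not divide $T$, the $i$-th digit of $T$ equals the clock of $u_i$. In other words, $u$ prescribes all digits of $T$ before the last non-zero one. So each word is compatible with at most $LR+2$ numbers, and $0$ and $R^L$ are compatible with all words.

We define a graph $D$. Its vertices are the tuples $(u,i,T,k)$, where $(u,i)$ is a vertex of $H$, the number $T$ is compatible with $u$, and $k$ is an integer with $|k|\le L+1$. Every edge $(u,i)\to(u',i')$ of $H$ gives an edge $(u,i,T,k)\to(u',i',T',k')$ with the same label whenever $(T,k)<(T',k')$ lexicographically. The source is $(u_{\rm in},0,0,0)$ and the sink is $(u_{\rm out},0,R^L,0)$. Clearly $D$ is acyclic.

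\begin{lemma}\label{lem:dag}
Some source--sink path in $D$ has its label in $L(\Gamma')$ if and only if $s\in L(\Gamma)$. In that case there is such a path with $O(nL)$ edges.
\end{lemma}
\begin{proof}
Paths in $D$ project to paths in $H$, so one direction is Lemma~\ref{lem:sound}.

For the other direction, take a derivation and the words from Lemma~\ref{lem:words}. Add a first event with word $u_{\rm in}$ and a last event with word $u_{\rm out}$ to the tour of the root. We build a path in $H$ that visits the vertices $(u(e),0)$ in order. When the tour enters a node, we move to the word of its first event by $L$ opening edges and $[$. When the tour leaves a node, we first take the loop if the node is a leaf, and then move to the next word by $]$ and $L$ closing edges.

Between consecutive events $e,e'$ there are at most $L+1$ intermediate vertices. Their words agree at each level with $u(e)$ or $u(e')$. They have at most $4f$ full symbols and thus belong to $W$. By Lemma~\ref{lem:words}, each item is decoded in the same way in its role as a child (or as the top) and in its role as a head. So the label of the path is in $L(\Gamma')$. The path has $O(nL)$ edges.

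It remains to lift this path to $D$. Give the two added events the times $0$ and $R^L$, and give every other event the time
\[
 T(e):=\sum_{i\le j(e)}\tau_i(e)R^{L-i}.
\]
By Lemma~\ref{lem:words}, $T(e)$ is compatible with $u(e)$. The times increase strictly along the tour. Indeed, by Lemma~\ref{lem:clocks}(a), the digits of consecutive events $e,e'$ do not decrease at levels below $\min\{j(e),j(e')\}$, and they increase at this level. We lift the vertex of $e$ to $(u(e),0,T(e),0)$.

For consecutive events $e,e'$, choose $T^*\in[T(e),T(e')]$ divisible by $R^g$, with $g\le L$ as large as possible. Suppose that $R^{L-i}$ does not divide $T^*$. Then the interval contains no multiple of $R^{L-i}$. So $T(e)$, $T(e')$ and $T^*$ have the same $i$-th digit, and this digit is the clock of both $u(e)_i$ and $u(e')_i$. Hence $T^*$ is compatible with all intermediate words.

We give the intermediate vertices the time $T^*$ and increasing values of $k$. These values are positive if $T^*=T(e)$, and negative otherwise. The pairs $(T,k)$ then increase along the whole path.
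\end{proof}

By~\eqref{eq:size}, the graph $D$ has $O(n^{f+\varepsilon/2}\log^{O(1)}n)$ edges, and it can be constructed within a bound of the same form. We apply Lemma~\ref{lem:string} to the single graph $D$ and the grammar $\Gamma'$, and then apply Greibach's homomorphism. Together with Lemma~\ref{lem:dag}, this proves Theorem~\ref{thm:main}.

\section{Simulating pushdown machines}\label{sec:pda}

\begin{proof}[Proof of Theorem~\ref{thm:pda}]
Fix a machine, and use its transitions and a letter $\mathsf{end}$ as an alphabet. Consider the sequences of transitions that are consistent with the finite control and the stack, lead from the initial state to an accepting state, and are followed by $\mathsf{end}$. They form a context-free language $L(\Gamma')$.

Split the work tape into $f$ segments of almost equal length. A vertex of the graph $D_k$ records the step number, the positions of the input head and the work head, and the content of segment $k$. The source describes the initial configuration. A transition labels an edge to the updated vertex if it agrees with the scanned input letter and, when the work head is in segment $k$, with the scanned work cell. Every vertex also has an edge labeled $\mathsf{end}$ to the sink.

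These graphs are acyclic and have $O(t^32^{S/f})$ edges. A word of $L(\Gamma')$ labels a source--sink path in all of them exactly if it describes an accepting run within the given bounds. Since $S=O(t)$, Lemma~\ref{lem:string} yields a string of length $O(t^42^{S/f})$.

For the converse, the case $f=1$ is a pushdown automaton. For $f\ge2$, take $H$ and $\Gamma'$ from Section~\ref{sec:digits} with $\varepsilon=1$. The machine guesses a source--sink path in $H$ and runs a linear-time nondeterministic pushdown automaton for $L(\Gamma')$ on its label. It stores the current word in $L$ work cells. The at most $4f$ full symbols are kept in the finite control, with numbered placeholders on the tape. A second track holds a base-$b$ counter, with which the machine checks loops and the sink against the input.

For large $b$ the tape alphabet has size at most $b^{f+2}$, so $S\le(f+2)\log_2n+O(1)$. Each edge takes time $O(nL)$. By Lemmas~\ref{lem:sound} and~\ref{lem:dag}, the machine accepts exactly $L(\Gamma)$, and $O(nL)$ edges suffice.
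\end{proof}

\paragraph*{Detecting cliques}
To find a $3k$-clique in a graph with $n$ vertices, a machine guesses a $k$-clique $C_1$ on its tape and pushes $2k$ copies of it. It overwrites $C_1$ by a $k$-clique $C_2$, and pops one copy for each vertex of $C_2$ to check adjacency. It then pushes $k$ copies of $C_2$, overwrites $C_2$ by a $k$-clique $C_3$, and checks $C_3$ against the $2k$ copies on the stack.

For any $\delta>0$, a large enough tape alphabet gives $S\le(1+\delta)(k+O(1))\log_2n$ and $t=O(n^3)$. So the $k$-Clique hypothesis implies $\tPD=\omega$, and Theorem~\ref{thm:pda} contains the conditional lower bounds of~\cite{ABV,BW}.

\paragraph*{Satisfying branching programs}
Consider a branching program with $\nu$ variables. A machine guesses the first half of an assignment and pushes an accepting path that is consistent with it. It then overwrites the tape by the second half, and checks the path again while popping it. Here $t$ is polynomial in the size of the program, and $S\le(1+\delta)\nu/2+O(\log t)$.

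So $\tPD<2$ would decide satisfiability of branching programs of size $2^{o(\nu)}$ in time $O((2-\delta')^\nu)$ for some $\delta'>0$. By~\cite{AHVW}, this implies that $\mathrm{E}^{\mathrm{NP}}$ has no Boolean formulas of size $2^{o(\nu)}$. The same conclusion thus follows from an $O(n^{4-\varepsilon})$ recognizer for TAGs.

\begin{proof}[Proof of Corollary~\ref{cor}]
All recognition exponents are at least $1$, so the time for our reductions is negligible. Theorem~\ref{thm:main} gives $\theta_f\le f\theta_1$, and Valiant's parser gives $\theta_1\le\omega$. The bound $\tTAG\le\theta_2$ holds because TAGs translate into binary systems of fan-out $2$.

If $c>\theta_f$, then by Theorem~\ref{thm:pda} every acceptance problem can be solved in time $O(2^{cS/f}t^{4c})$. Hence $\tPD\le\theta_f/f$, and likewise $\tPD\le\tTAG/2$. If $c>\tPD$, with associated constant $d$, then the converse part of Theorem~\ref{thm:pda} gives $\theta_f\le c(f+2)+3d$ for all $f$. Hence $\limsup_f\theta_f/f\le\tPD$, which completes the proof.
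\end{proof}

\end{document}
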